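# Deep syzygies and Betti splittings: a sharper criterion and a classification for edge ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Francisco, Hà and Van Tuyl proved that $I=J+K$ is a Betti splitting if the Betti numbers of $J\cap K$ do not overlap those of $J$ and $K$. We show that only syzygies of $J$ and $K$ with zero linear part need be considered. The resulting criterion, unlike the original, is necessary and sufficient for edge ideals and for componentwise linear ideals. For edge ideals it gives a complete combinatorial classification of Betti splittings, which is independent of the field and can be checked in polynomial time. For cubic ideals we prove that the corresponding problem is coNP-hard. We also answer a question of Bolognini.

## 1. Introduction

Let $R=k[x_1,\dots,x_n]$, with $k$ any field, and let $\mathfrak m=(x_1,\dots,x_n)$. We use either the standard grading or the multigrading. A *partition* is a sum $I=J+K$ of graded ideals with $\beta_0(I)=\beta_0(J)+\beta_0(K)$. For monomial ideals this means that the minimal generating sets satisfy $\mathcal G(I)=\mathcal G(J)\sqcup\mathcal G(K)$. Put $L=J\cap K$ and
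$$\delta_{i,b}=\beta_{i,b}(J)+\beta_{i,b}(K)+\beta_{i-1,b}(L)-\beta_{i,b}(I).$$
The partition is a *Betti splitting* if all $\delta_{i,b}$ vanish. It is an *$x_j$-partition* if $\mathcal G(J)$ consists of the generators of $I$ divisible by $x_j$.

### Previous results

Eliahou and Kervaire [EK] obtained Betti splittings from splitting functions. The main criterion of Francisco, Hà and Van Tuyl [FHV, Theorem 2.3] is that the following condition suffices:
$$\beta_{i,b}(L)>0\ \Longrightarrow\ \beta_{i,b}(J)=\beta_{i,b}(K)=0.\tag{F}$$
Neither criterion contains the other. Condition (F) holds if $J$ and $K$ have linear resolutions, and for $x_j$-partitions in which $J$ has one [FHV, Corollaries 2.4 and 2.7].

Bolognini [B, Theorem 3.3] proved that it suffices for $J$ and $K$ to be componentwise linear. He asked whether the converse holds when $I$ is componentwise linear. Nguyen and Vu [NV2] gave a criterion using monomial derivatives, and [AFG] gives an algorithmic sufficient test. Jayanthan, Sivakumar and Van Tuyl [JSV] extended (F) to graded ideals and to parts of the Betti table. Murai and Shiina [MS] verified (F) for all $x_j$-partitions of cover ideals of bipartite graphs.

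For edge ideals, the known families of splittings come from removing a vertex [HV, FHV], a splitting edge [HV], a co-two-pair edge [NV1, Theorem 5.5], or certain cycles [JM]. To my knowledge, no classification of all Betti splittings of edge ideals was known.

### New results

Let $(F,\partial)$ be the minimal free resolution of a finitely generated graded module $M$. Write $T_i(M)=\operatorname{Tor}_i(k,M)=F_i/\mathfrak mF_i$. For $i\ge1$, define the space of *deep syzygies* and its graded dimensions by
$$N_i(M)=\{\bar e\in T_i(M):\partial e\in\mathfrak m^2F_{i-1}\},\qquad \nu_{i,b}(M)=\dim_kN_i(M)_b.$$
Set $N_0(M)=0$. Then $\nu_{i,b}\le\beta_{i,b}$.

**Theorem A.** *Let $I=J+K$ be a partition.*

1. *If $i$ is the least homological degree in which some $\delta_{i,b}$ is nonzero, then for all $b$,*
$$\delta_{i,b}\le\min\{\beta_{i,b}(L),\ \nu_{i,b}(J)+\nu_{i,b}(K)\}.$$
*In particular, $I=J+K$ is a Betti splitting if, for all $i$ and $b$,*
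$$\beta_{i,b}(L)>0\ \Longrightarrow\ \nu_{i,b}(J)=\nu_{i,b}(K)=0.\tag{N}$$

2. *For monomial ideals, the following weaker condition suffices. Whenever $A\in\{J,K\}$ and $\nu_{i,b}(A)>0$ for a multidegree $b$, there is a monomial ideal $M\subseteq A$ with $\beta_{i,b}(M)=0$ that contains every element of $\mathcal G(L)$ dividing $x^b$.*

Condition (N) covers both (F) and Bolognini's theorem. Part 2 also covers the Eliahou–Kervaire criterion. Example 4.3 satisfies (N) but none of these three earlier criteria.

Our main result shows that (N) is exact for edge ideals and translates it into graph theory. All graphs are simple and have vertex set $[n]$. A *hole* is the vertex set of an induced cycle of length at least $4$. An *antihole* of $H$ is a hole of the complement $H^c$. If $E(G)=E(G_1)\sqcup E(G_2)$, call an antihole of one part *broken* if it contains both ends of an edge of the other part.

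**Theorem B.** *Let $E(G)=E(G_1)\sqcup E(G_2)$. Over any field, the following are equivalent.*

- (a) *$I(G)=I(G_1)+I(G_2)$ is a Betti splitting.*
- (b) *Neither $G_1$ nor $G_2$ has a broken antihole.*
- (c) *Condition (N) holds in the multigrading.*
- (d) *$\beta_{i,b}(I(G_t))\le\beta_{i,b}(I(G))$ for $t=1,2$, all $i$ and all multidegrees $b$.*

*These conditions can be tested in time $O(n^4)$. If they fail, let $\ell$ be the least size of a broken antihole. Then $\delta_{i,b}=0$ for $i<\ell-3$, and $\sum_b\delta_{\ell-3,b}$ is the number of pairs $(t,Q)$ with $Q$ a broken antihole of $G_t$ of size $\ell$.*

By polarization, this classifies the Betti splittings of all quadratic monomial ideals. These splittings are therefore independent of the field, although the Betti numbers themselves need not be [Kz].

Following Green and Martínez Villa [GM], call $M$ *quasi-Koszul* if $N_i(M)=0$ for all $i$. Componentwise linear ideals are quasi-Koszul (see §2). The next theorem gives sharp forms of [FHV, Corollaries 2.4 and 2.7] and of Bolognini's theorem.

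**Theorem C.**

1. *Every $x_j$-partition $J+K$ with $J$ quasi-Koszul is a Betti splitting. Conversely, if a monomial ideal $J\subseteq R$ is not quasi-Koszul, then the $z$-partition $zJ+\mathfrak mJ$ in $R[z]$ is not a Betti splitting.*
2. *Suppose $I$ is quasi-Koszul, for example componentwise linear. Then a partition $I=J+K$ is a Betti splitting if and only if $J$ and $K$ are quasi-Koszul.*
3. *There is a componentwise linear squarefree ideal with a Betti splitting $J+K$ in which $J$ is not componentwise linear. Thus Bolognini's question has a negative answer.*

For cubic ideals, being a Betti splitting can depend on the field [FHV, Example 4.1]. We show that the polynomial-time test of Theorem B does not extend to cubics either, unless P = NP.

**Theorem D.** *Over any fixed field, it is coNP-hard to decide whether a given $x_j$-partition of a squarefree monomial ideal generated in degree $3$ is a Betti splitting.*

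## 2. The general criterion

The following elementary lemma uses the same mechanism as the lemma of Nguyen applied in [B]. We need it degree by degree, with no linearity assumption on the modules.

**Lemma 2.1.** *Let $f:M\to M'$ be a graded homomorphism and let $i\ge1$.*

1. *$T_i(f)$ maps $N_i(M)$ into $N_i(M')$.*
2. *If $T_{i-1}(f)=0$, then $\operatorname{im}T_i(f)\subseteq N_i(M')$.*
3. *If $T_{i-1}(f)$ is injective, then $\ker T_i(f)\subseteq N_i(M)$.*

*Proof.* Lift $f$ to a map $F\to F'$ of minimal resolutions. Then $\partial f_i(e)=f_{i-1}(\partial e)$, which gives (1).

In (2), we have $f_{i-1}(F_{i-1})\subseteq\mathfrak mF'_{i-1}$ and $\partial e\in\mathfrak mF_{i-1}$. Hence $\partial f_i(e)\in\mathfrak m^2F'_{i-1}$.

In (3), the map $f_{i-1}$ is split injective. If $f_i(e)\in\mathfrak mF'_i$, then $f_{i-1}(\partial e)\in\mathfrak m^2F'_{i-1}$, so $\partial e\in\mathfrak m^2F_{i-1}$. ∎

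**Proof of Theorem A.** The sequence $0\to L\to J\oplus K\to I\to0$ induces maps
$$\varphi_{i,b}:T_i(L)_b\to T_i(J)_b\oplus T_i(K)_b.$$
Its long exact sequence gives
$$\delta_{i,b}=\operatorname{rank}\varphi_{i,b}+\operatorname{rank}\varphi_{i-1,b}.\tag{2.1}$$
So we have a Betti splitting exactly when all $\varphi_i$ vanish, as in [FHV, Proposition 2.1]. The partition hypothesis says that $\varphi_0=0$.

(1) By (2.1), $i$ is the least index with $\varphi_i\ne0$. Hence $i\ge1$ and $\delta_{i,b}=\operatorname{rank}\varphi_{i,b}$. By Lemma 2.1(2), the image of $\varphi_{i,b}$ lies in $N_i(J)_b\oplus N_i(K)_b$. This proves the bound.

(2) Fix $A\in\{J,K\}$. We prove by induction on $i$ that $T_i(L)\to T_i(A)$ is zero. This holds for $i=0$. For $i\ge1$, Lemma 2.1(2) shows that we need only treat multidegrees $b$ with $\nu_{i,b}(A)>0$.

Let $L'$ be generated by the elements of $\mathcal G(L)$ dividing $x^b$. The ideals $L'$ and $L$ agree in all multidegrees $\le b$. Computing Tor with the Koszul complex therefore gives $T_i(L')_b=T_i(L)_b$. Since $L'\subseteq M\subseteq A$, the map factors through $T_i(M)_b=0$. ∎

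**Comparison with earlier criteria.** Clearly (F) implies (N). Taking $M=L$ shows that (N) implies the hypothesis of part 2.

Römer's theorem [IR, Theorem 5.6] says that a module is componentwise linear if and only if the linear part of its minimal resolution has no homology in positive degrees. A nonzero deep syzygy gives a cycle of the linear part lying outside $\mathfrak mF$, and such a cycle is not a boundary. So componentwise linear modules are quasi-Koszul, and (N) covers Bolognini's theorem.

Now let $S$ be the set of elements of $\mathcal G(L)$ dividing $x^b$. If $S$ is empty, then $M=0$ works in part 2. Suppose $S$ is nonempty.

- An Eliahou–Kervaire splitting function assigns to each $w\in S$ a divisor $\phi(w)\in\mathcal G(A)$, such that $\operatorname{lcm}\phi(S)$ strictly divides $\operatorname{lcm}S$. Take $M=(\phi(S))$.
- The derivative condition of [NV2] asks that $w/x_j\in A$ whenever $x_j$ divides $w\in\mathcal G(L)$. Choose $j$ with $b_j>0$ and take $M=(w/\gcd(w,x_j):w\in S)$.

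In both cases the lcm of the generators of $M$ strictly divides $x^b$. The Taylor resolution then gives $\beta_{i,b}(M)=0$.

## 3. Deep syzygies of edge ideals

All homology has coefficients in $k$. We identify a subset $W\subseteq[n]$ with a squarefree multidegree. For a simplicial complex $\Delta$, let $\Delta_W$ be the induced subcomplex and $I_\Delta$ the Stanley–Reisner ideal.

Hochster's formula says that $T_i(I_\Delta)$ is concentrated in squarefree multidegrees and that
$$T_i(I_\Delta)_W\cong\widetilde H^{|W|-i-2}(\Delta_W).\tag{3.1}$$
This isomorphism is natural for inclusions of complexes. The next lemma follows from Katthän's description of the linear part [Ka, Theorem 1.1]. We include a proof.

**Lemma 3.1.** *Let $i\ge1$ and $q=|W|-i-2$. Then $N_i(I_\Delta)_W$ is dual to the cokernel of*
$$\bigoplus_{w\in W}\widetilde H_q(\Delta_{W\setminus w})\longrightarrow\widetilde H_q(\Delta_W).$$

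*Proof.* Let $\mathcal K=R\otimes\bigwedge(e_1,\dots,e_n)$ be the Koszul complex. Its differential is $\sum x_j\iota_j$, where $\iota_j$ is contraction with $e_j^*$. Each $\iota_j$ anticommutes with the differential, so it acts on $T(M)=H(\mathcal K\otimes M)$.

Represent a class by a cycle $\sum_\sigma e_\sigma\otimes f_\sigma$ of $\mathcal K\otimes F$. Under the quasi-isomorphism $\mathcal K\otimes F\to k\otimes F$, this class becomes $\bar f_\varnothing$, and its image under $\iota_j$ becomes $\bar f_{\{j\}}$. The cycle condition gives $\partial f_\varnothing=-\sum_jx_jf_{\{j\}}$. Therefore $N_i(M)=\bigcap_j\ker\iota_j$ inside $T_i(M)$.

The connecting isomorphisms $T_{p+1}(R/I_\Delta)\cong T_p(I_\Delta)$, for $p\ge0$, commute with the $\iota_j$ up to sign. In multidegree $W$, the complex $\mathcal K\otimes R/I_\Delta$ has basis $x^\sigma\iota_\sigma(e_W)$ for $\sigma\in\Delta_W$. Here $\iota_\sigma$ is the ordered product of the $\iota_j$ with $j\in\sigma$. This identifies it with the augmented cochain complex of $\Delta_W$, and gives (3.1).

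The operator $\iota_w$ kills the basis elements with $w\in\sigma$. It sends the others to $\pm x^\sigma\iota_\sigma(e_{W\setminus w})$, with a sign depending only on $W$, $w$ and $|\sigma|$. So, up to sign, $\iota_w$ induces restriction to $\Delta_{W\setminus w}$. Thus $N_i(I_\Delta)_W$ is the common kernel of these restrictions. Dualizing proves the lemma. ∎

In the next two lemmas, $\Delta$ is the clique complex of a graph $\Gamma$. We use a standard observation from the theory of two-pairs:

$(*)$ *An edge $uv$ of $\Gamma$ lies in a hole if and only if $u$ and $v$ remain connected after deleting the edge $uv$ and all common neighbours of $u$ and $v$.*

Indeed, a shortest remaining path has length at least $3$ and forms a hole with $uv$. Conversely, a hole through $uv$ contains no common neighbour of $u$ and $v$.

The following lemma is a topological counterpart of the co-two-pair splitting of [NV1].

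**Lemma 3.2.** *If $uv$ is an edge of $\Gamma[W]$ lying in no hole of $\Gamma[W]$, then for every $q$ the map*
$$\widetilde H_q(\Delta_{W\setminus u})\oplus\widetilde H_q(\Delta_{W\setminus v})\to\widetilde H_q(\Delta_W)$$
*is surjective.*

*Proof.* Let $C$ be the set of common neighbours of $u$ and $v$ in $W$, and put $S=C\cup\{u,v\}$. Delete $C$ and the edge $uv$ from $\Gamma[W]$. Let $A$ be the set of vertices other than $u$ in the component of $u$. By $(*)$, $v\notin A$. Put $B=W\setminus(A\cup S)$. There are no edges between $A$ and $B\cup\{v\}$, and none between $u$ and $B$.

Hence $\Delta_W=\Delta_{A\cup S}\cup\Delta_{B\cup S}$. The intersection $\Delta_S$ is a cone with apex $u$. By Mayer–Vietoris,
$$\widetilde H_q(\Delta_W)=\widetilde H_q(\Delta_{A\cup S})\oplus\widetilde H_q(\Delta_{B\cup S}).$$
The link of $v$ in $\Delta_{A\cup S}$ is the cone $\Delta_{C\cup\{u\}}$. So the inclusion $\Delta_{(A\cup S)\setminus v}\subseteq\Delta_{A\cup S}$ is an isomorphism on homology. The first summand therefore comes from $\Delta_{W\setminus v}$.

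Likewise, the link of $u$ in $\Delta_{B\cup S}$ is the cone $\Delta_{C\cup\{v\}}$, so the second summand comes from $\Delta_{W\setminus u}$. ∎

**Lemma 3.3.** *Let $Q$ be a hole of $\Gamma$ and let $U\ne Q$ be any set of vertices. Then $\widetilde H_q(\Delta_U)=0$ for $q>|U\setminus Q|$.*

*Proof.* We use induction on $|U\setminus Q|$. If $U\subsetneq Q$, then $\Delta_U$ is a disjoint union of paths, and the claim holds.

Otherwise choose $w\in U\setminus Q$, and note that $q\ge2$. Let $U'$ be the set of neighbours of $w$ in $U$. The link of $w$ in $\Delta_U$ is $\Delta_{U'}$, so there is an exact sequence
$$\widetilde H_q(\Delta_{U\setminus w})\to\widetilde H_q(\Delta_U)\to\widetilde H_{q-1}(\Delta_{U'}).$$
The left term vanishes by induction if $U\setminus w\ne Q$. It also vanishes if $U\setminus w=Q$, since $\Delta_Q$ is a circle and $q\ge2$.

The right term vanishes by induction if $U'\ne Q$. If $U'=Q$, it vanishes unless $q=2$. In that last case $|U\setminus Q|=1$, so $\Delta_U$ is the cone over $\Delta_Q$ with apex $w$, which is acyclic. ∎

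**Proposition 3.4.** *Let $H$ be a graph with $\nu_{i,W}(I(H))>0$. Let $u,v\in W$ be distinct and nonadjacent in $H$. Then $H$ has an antihole $Q$ with*
$$\{u,v\}\subseteq Q\subseteq W\qquad\text{and}\qquad |Q|\le i+3.$$
*Moreover, $|Q|=i+3$ only if $Q=W$.*

*Proof.* Take $\Gamma=H^c$, so that $I(H)=I_\Delta$. Put $q=|W|-i-2$. By Lemmas 3.1 and 3.2, the edge $uv$ of $\Gamma$ lies in a hole $Q\subseteq W$. We also have $\widetilde H_q(\Delta_W)\ne0$.

If $Q=W$, then $q=1$, so $|Q|=i+3$. Otherwise Lemma 3.3 gives $q\le|W|-|Q|$, that is, $|Q|\le i+2$. ∎

## 4. The classification for edge ideals

Let $H$ be a subgraph of $G$, and let $Q$ be an antihole of $H$ with $G[Q]\ne H[Q]$. Then $H^c[Q]$ is a cycle, and $G^c[Q]$ is a proper subgraph of that cycle, hence a forest. By (3.1),
$$\beta_{|Q|-3,Q}(I(H))=1,\qquad\beta_{|Q|-3,Q}(I(G))=0.\tag{4.1}$$

**Proof of Theorem B.** Let $\ell$ be the least size of a broken antihole, with $\ell=\infty$ if there is none.

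*Claim.* Suppose $\beta_{i,W}(L)>0$ and $\nu_{i,W}(I(G_t))>0$. Then $i\ge\ell-3$. If equality holds, then $W$ is a broken antihole of $G_t$ of size $\ell$.

Since $\beta_{i,W}(L)>0$, we have $x^W\in L$. So $W$ contains an edge $uv$ of the other part, and $uv$ is not an edge of $G_t$. Proposition 3.4 gives an antihole $Q\subseteq W$ of $G_t$ containing $u$ and $v$. It is broken, so $\ell\le|Q|\le i+3$. If $i=\ell-3$, the proposition also gives $Q=W$. This proves the claim.

The claim with $\ell=\infty$ gives (b)⇒(c). Theorem A gives (c)⇒(a). The implication (a)⇒(d) is immediate, and (4.1) gives (d)⇒(b).

Now suppose $\ell<\infty$. By the claim and Theorem A(1), $\delta_{i,b}=0$ for $i<\ell-3$. Let $c(W)$ be the number of $t\in\{1,2\}$ for which $W$ is a broken antihole of $G_t$ of size $\ell$.

By (4.1), $\delta_{\ell-3,W}\ge c(W)$. In particular, $\ell-3$ is the least degree in which the splitting formula fails. Theorem A(1), the claim and the first equality in (4.1) then give $\delta_{\ell-3,W}\le c(W)$. All four ideals are squarefree, so no other multidegrees contribute.

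Finally, to test (b), apply $(*)$ to each edge of $G_2$ in the graph $G_1^c$, and to each edge of $G_1$ in $G_2^c$. This requires $O(n^2)$ connectivity tests, each taking time $O(n^2)$. ∎

For quadratic ideals containing squares, replace each generator $x_j^2$ by $x_jy_j$. Polarization preserves total Betti numbers. It commutes with least common multiples, and hence with forming $J\cap K$. Since $\delta_{i,b}\ge0$, total Betti numbers determine whether a partition is a Betti splitting. So a partition of a quadratic monomial ideal is a Betti splitting exactly when its polarization satisfies (b).

**Corollary 4.1.** *For an edge $e=uv$ of any graph $G$, the partition $I(G)=I(G\setminus e)+(x_ux_v)$ is a Betti splitting if and only if $G^c$ has no induced $u$–$v$ path of length at least $3$.*

*Proof.* A graph with one edge has no antihole. The broken antiholes of $G\setminus e$ are exactly the vertex sets of the paths in question. ∎

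Thus the co-two-pair condition of [NV1] is both necessary and sufficient. The same method determines when the usual monotonicity of Betti numbers for induced subgraphs extends to other subgraphs.

**Corollary 4.2.** *For a subgraph $H$ of $G$, the following are equivalent.*

1. *$T_i(I(H))\to T_i(I(G))$ is injective for all $i$.*
2. *$\beta_{i,b}(I(H))\le\beta_{i,b}(I(G))$ for all $i$ and all multidegrees $b$.*
3. *$G[Q]=H[Q]$ for every antihole $Q$ of $H$.*

*Proof.* Clearly (1)⇒(2), and (4.1) gives (2)⇒(3).

Assume (3), and suppose $i$ is the least index for which the map has a nonzero kernel. Then $i\ge1$. Choose a multidegree $W$ in which the kernel is nonzero. Lemma 2.1(3) gives $\nu_{i,W}(I(H))>0$. By Proposition 3.4, every non-edge of $H[W]$ lies in an antihole of $H$. So (3) gives $G[W]=H[W]$. By (3.1), the map is then an isomorphism in multidegree $W$, a contradiction. ∎

Taking $G$ complete recovers Fröberg's theorem that $I(H)$ has a linear resolution when $H^c$ is chordal.

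**Example 4.3.** Let $G_1$ consist of the path with edges $12,23,34$ and the triangles $567$ and $589$. Let $G_2$ have edges $13,14,24$. Put $J=I(G_1)$ and $K=I(G_2)$.

An antihole of size $4$ induces two disjoint edges, and a larger antihole induces a connected graph. Hence $G_2$ has no antihole. Every antihole of $G_1$ meets $\{1,2,3,4\}$ in the empty set or in an edge of $G_1$, so none is broken. Thus (N) holds and $J+K$ is a Betti splitting. The three earlier criteria all fail.

- *Bolognini's criterion.* The graph $G_1$ has the antihole $\{1,2,6,7\}$, so the quadratic ideal $J$ is not componentwise linear.

- *The Eliahou–Kervaire criterion.* A splitting function must send $x_1x_2x_4,\ x_1x_3x_4\in\mathcal G(L)$ to $x_1x_2,\ x_3x_4\in\mathcal G(J)$. The two pairs have the same lcm, so strict divisibility fails.

- *Condition (F).* Let $W=[9]\setminus\{4\}$. The independence complex on $\{5,\dots,9\}$ is the disjoint union of a point and a circle. On $\{1,2,3\}$, the independence complexes of $G_1$ and $G$ are homotopy equivalent to two and three points, respectively. Taking joins and applying (3.1) gives
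$$\beta_{4,W}(J)=\beta_{5,W}(J)=1,\qquad\beta_{5,W}(I(G))=2.$$
Since $\beta_{5,W}(K)=0$, the splitting formula gives $\beta_{4,W}(L)=1$. So (F) fails at $(4,W)$.

## 5. Proof of Theorem C

(1) In an $x_j$-partition, $\beta_{i,b}(L)>0$ forces $b_j>0$, and hence $\beta_{i,b}(K)=0$. If $J$ is quasi-Koszul, then (N) follows.

For the converse, work in $R[z]$, with $\mathfrak m$ still denoting $(x_1,\dots,x_n)$. The sum $zJ+\mathfrak mJ$ is a $z$-partition, because no minimal generator of $J$ lies in $\mathfrak mJ$. Its intersection ideal is $z\mathfrak mJ$.

Suppose it is a Betti splitting. By (2.1), the inclusion $\mathfrak mJ\to J$ induces zero on Tor. Hence $T_i(J)\to T_i(J/\mathfrak mJ)$ is injective for all $i$. The module $J/\mathfrak mJ$ is a direct sum of shifts of $k$. Since $k$ has a linear resolution, $N_i(J/\mathfrak mJ)=0$. Lemma 2.1(1) gives $N_i(J)=0$, so $J$ is quasi-Koszul.

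(2) If $J$ and $K$ are quasi-Koszul, then (N) holds. Conversely, in a Betti splitting both $T_i(J)$ and $T_i(K)$ inject into $T_i(I)$. By Lemma 2.1(1), both $N_i(J)$ and $N_i(K)$ inject into $N_i(I)=0$.

(3) Let $I=J+K$, where
$$J=(x_1x_2x_3,\ x_1x_2x_4x_5,\ x_4x_5x_6),\qquad K=(x_2x_3x_6,\ x_3x_5x_6).$$
Order the five minimal generators of $I$ as
$$x_1x_2x_3,\quad x_2x_3x_6,\quad x_3x_5x_6,\quad x_4x_5x_6,\quad x_1x_2x_4x_5.$$
The successive colon ideals are $(x_1)$, $(x_2)$, $(x_3)$ and $(x_3,x_6)$. So $I$ has linear quotients, and is therefore componentwise linear [HH, Theorem 8.2.15].

The ideal $K=x_3x_6(x_2,x_5)$ has a linear resolution. The middle generator of $J$ divides the lcm of the other two. Hence the syzygy module of $J$ is generated by
$$(x_4x_5,\,-x_3,\,0)\qquad\text{and}\qquad(0,\,x_6,\,-x_1x_2).$$
It has rank two, so these form a basis. Their linear parts are linearly independent over $k$, so $J$ is quasi-Koszul. By (2), $I=J+K$ is a Betti splitting.

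However, the cubics in $J$ generate the complete intersection $(x_1x_2x_3,\,x_4x_5x_6)$, which does not have a linear resolution. So $J$ is not componentwise linear. ∎

## 6. Proof of Theorem D

We adapt the classical reduction from satisfiability to finding a path that avoids forbidden pairs [GMO].

**Construction.** Let $\Phi$ be a 3-CNF formula with $p\ge1$ variables and $c\ge1$ clauses. Form disjoint sets of vertices, called layers, in the cyclic order
$$\{s\},\ \{l\},\ A_1,\dots,A_p,\ B_1,\dots,B_c,\ \{r\}.$$
The layer $A_j$ has one vertex for each truth value of the $j$th variable. The layer $B_t$ has one vertex for each literal of the $t$th clause. Put
$$A=\{l\}\cup\bigcup_jA_j,\qquad B=\{r\}\cup\bigcup_tB_t.$$
Call $(u,v)\in A\times B$ a *conflict* if $u$ is a truth value that makes the literal $v$ false. The vertices $l$ and $r$ belong to no conflict.

Let $Y$ be the graph joining all pairs of vertices in cyclically consecutive layers. There are at least five layers, so $Y$ has no triangle. Regard $Y$ as a one-dimensional complex. Its Stanley–Reisner ideal $I_Y$ is then generated by quadrics.

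Define a complex $Z$ on the same vertices by
$$I_Z=(x_sx_ux_v:\ u\in A,\ v\in B,\ (u,v)\text{ is not a conflict}).$$
Every two-element set is a face of $Z$, and so is every set avoiding $s$. In particular, $Y\subseteq Z$ and $I_Z\subseteq I_Y$.

With $z$ a new variable, put
$$I=zI_Y+I_Z.$$
This is the $z$-partition of a squarefree cubic ideal, and it can be constructed in polynomial time. We show that it is a Betti splitting if and only if $\Phi$ is unsatisfiable.

**Reduction to first homology.** The intersection ideal is $zI_Z$. The inclusion $zI_Z\to I_Z$ induces zero on Tor, by comparing $z$-degrees. By (2.1) and (3.1), the partition is therefore a Betti splitting exactly when
$$\widetilde H_q(Y_W)\to\widetilde H_q(Z_W)$$
is zero for all $q$ and all nonempty $W$. Since $Z_W$ is connected and $\dim Y=1$, only $q=1$ matters.

**Suppose $\Phi$ is satisfiable.** Let $W$ consist of $s,l,r$, the truth values of a satisfying assignment, and one true literal from each clause. Then $Y_W$ is a cycle and $W$ contains no conflict.

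Define a $1$-cochain $f$ on $Z_W$ by giving it value $1$ on each oriented edge $(s,v)$ with $v\in B\cap W$, and value $0$ on all other edges. Its coboundary can be nonzero only on triples $\{s,u,v\}$ with $u\in A$ and $v\in B$. None of these is a face of $Z_W$, so $f$ is a cocycle. It takes the value $\pm1$ on the cycle $Y_W$. Hence $H_1(Y_W)\to H_1(Z_W)$ is nonzero.

**Suppose $H_1(Y_W)\to H_1(Z_W)$ is nonzero for some $W$.** Then some simple cycle $\gamma$ of $Y_W$ is not a boundary in $Z_W$. Let $U$ be its vertex set. We have $s\in U$, since otherwise $Z_U$ would be a simplex. Removing $s$ from $\gamma$ leaves a path from $l$ to $r$ that avoids $s$. So $U$ meets every layer.

Suppose $U$ contains a conflict $(u,v)$. Then $\{s,l,u\}$, $\{s,u,v\}$ and $\{s,v,r\}$ are faces of $Z_U$. Using these triangles, we can replace the segment $l,s,r$ of $\gamma$ by $l,u,v,r$ without changing its homology class. The resulting cycle lies in the simplex $Z_{U\setminus s}$, so it is a boundary. This is a contradiction.

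Thus $U$ contains no conflict. For each variable, choose a truth value lying in $U$. Each clause has a literal in $U$, and this assignment makes that literal true. So $\Phi$ is satisfiable.

Since unsatisfiability of 3-CNF formulas is coNP-complete, the theorem follows. ∎
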